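\documentclass{llncs}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\renewenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill \qed \end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight parameterized bounds for length-bounded cuts and multi-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An $L$-cut is a set of edges that meets every path of length at most $L$ between two given vertices. We determine how fast a minimum $L$-cut can be found on a given decomposition of the graph, assuming that satisfiability of CNF formulas with unbounded clause width cannot be decided exponentially faster than by exhaustive search.

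For tree-width $k$ and every fixed $L\ge4$, the optimal dependence on $k$ is $L^k$. If $L$ is part of the input, the optimal running time is $n^{k\pm O(1)}$. For tree-depth $d$ we reduce the parameter dependence from $2^{d^2}$ to $2^{d^2/4+O(d\log d)}$ and show that the constant $1/4$ is optimal.

For multi-cuts with $q$ terminals and a demand metric of diameter $\Delta$, we give an algorithm with dependence $\beta^k$, where $\beta\le q^q\Delta^{\lfloor q/2\rfloor}$ is the size of a discrete tight span of the demands. This base is optimal for every fixed metric in which all demands are at least $5$.

\medskip\noindent\textbf{Keywords:} length bounded cuts, tree-width, tree-depth, tight span, fine-grained complexity
\end{abstract}

\section{Introduction}

The classical theory of Ford and Fulkerson~\cite{FF} explains how to destroy all paths between two vertices as cheaply as possible. The task becomes much harder if only the short paths have to be destroyed. We ask exactly how hard it is on graphs with a tree-like structure.

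\paragraph{Length bounded cuts}
Our input graphs are simple, undirected and unweighted, and $n$ is the number of their vertices. For distinct vertices $s,t$ of $G=(V,E)$, an \emph{$L$-cut} is a set $F\subseteq E$ with $\dist_{G-F}(s,t)\ge L+1$.

\medskip
\begin{tabular}{lp{8.5cm}}
PROBLEM: & {\sc Minimum Length Bounded Cut} (MLBC)\\
{\it Instance}: & a graph $G$, two vertices $s\ne t$, an integer $L\ge1$\\
Goal: & find an $L$-cut with as few edges as possible
\end{tabular}
\medskip

Flows along short paths go back to Ad\'amek and Koubek~\cite{AK}. The cut problem is polynomial for $L\le3$ (see~\cite{MM}) and $\mathsf{NP}$-hard for $L\ge4$~\cite{Baier}. The main theorem of Dvo\v{r}\'ak and Knop~\cite{DK} solves it in time $L^{O(k^2)}n$ on graphs of tree-width $k$. They also proved $\mathsf{W}[1]$-hardness for the parameter path-width.

Kolman~\cite{Kolman} expressed MLBC as the problem of labelling the vertices by $0,\dots,L+1$. This gives tables of size $(L+2)^{k+1}$, a bound often quoted simply as $O(L^kn)$. Bentert, Heeger and Knop~\cite{BHK} excluded time $f(k)n^{o(k)}$ under the Exponential Time Hypothesis. Their result does not concern fixed $L$, and it leaves the constant factor in the exponent open. Recently Gima~\cite{Gima} showed that the problem is fixed-parameter tractable with respect to $k$ and $L-\dist_G(s,t)$.

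The second parameter we study is the following.

\begin{definition}[Tree-depth~\cite{NdM}]
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Its \emph{depth} is the largest number of vertices on a path from a root to a leaf. The least possible depth is the \emph{tree-depth} of $G$.
\end{definition}

MLBC is fixed-parameter tractable with respect to the tree-depth $d$ alone~\cite{DK}. One may assume $L<2^d$, so Kolman's algorithm takes time $2^{d^2+o(d^2)}n$.

\paragraph{Our Contribution}
We prove matching upper and lower bounds. A decomposition is always supplied with the graph. The lower bounds assume CNF-SETH or its consequence pw-SETH, both stated in Section~\ref{s:hyp}.

\begin{theorem}\label{thm:tw}
\begin{enumerate}
\item[(a)] Given a tree decomposition of width $k$, MLBC can be solved in time $L^{k+1}k^{O(1)}n$.
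\item[(b)] Fix any $L\ge4$ and $\eps\in(0,1)$. Unless pw-SETH fails, MLBC with this $L$ cannot be solved in time $(L-\eps)^kn^{O(1)}$, even if a path decomposition of width $k$ is given.
\item[(c)] There is an absolute constant $c$ with the following property. Fix $k>c$ and $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2\le k-c$. Unless CNF-SETH fails, MLBC cannot be solved in time $O(L^{\alpha_1}n^{\alpha_2})$ on graphs given with a path decomposition of width at most $k$.
\end{enumerate}
\end{theorem}

Part (a) only removes two of Kolman's labels. The substance of the theorem is that no further saving is possible, for any $L$ for which the problem is $\mathsf{NP}$-hard. For tree-depth, in contrast, the known exponent can be divided by four.

\begin{theorem}\label{thm:td}
\begin{enumerate}
\item[(a)] Given an elimination forest of depth $d$, MLBC can be solved in time $2^{d^2/4+O(d\log d)}n$, for arbitrary $L$.
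\item[(b)] Unless CNF-SETH fails, there is no such algorithm with running time $2^{(1/4-\eps)d^2}n^{O(1)}$ for any $\eps\in(0,1/4)$.
\end{enumerate}
\end{theorem}

\paragraph{Length-bounded multi-cut}
Now let $S=\{s_1,\dots,s_q\}$ be a set of $q\ge2$ \emph{terminals}. The \emph{demands} are positive integers $a_{ij}=a_{ji}$ for $i\ne j$. We put $a_{ii}=0$, $\ba=(a_{ij})$ and $\Delta=\max a_{ij}$. A set $F\subseteq E$ is an \emph{$\ba$-bounded multi-cut} if $\dist_{G-F}(s_i,s_j)\ge a_{ij}$ for all $i,j$. As in~\cite{DK}, we first assume that $\ba$ is a metric. Corollary~\ref{cor:nonmetric} removes this assumption.

\medskip
\begin{tabular}{lp{8.5cm}}
PROBLEM: & {\sc Minimum Length Bounded Multi-Cut} (MLBMC)\\
{\it Instance}: & a graph $G$, terminals $S$, an integer metric $\ba$ on $S$\\
Goal: & find an $\ba$-bounded multi-cut with as few edges as possible
\end{tabular}
\medskip

The algorithm of~\cite{DK} records all distances among the terminals and the vertices of a bag, so its tables have size $\Delta^{O((k+q)^2)}$. For terminal pairs with a common length bound, Etgar, Gilbert and Tucker-Foltz~\cite{EGT} replaced $k+q$ by the tree-width of $G$ with the pairs added as edges. Their exponent remains quadratic. We show that the complexity is governed by the following number.

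\begin{definition}[Labels]\label{d:labels}
Let $P$ be the set of vectors $x\in\Z_{\ge1}^q$ with $x_i+x_j\ge a_{ij}$ for all $i,j$. A \emph{label} is a coordinatewise minimal element of $P$. We write $\Lambda$ for the set of labels and $\beta(\ba)=|\Lambda|$.
\end{definition}

\begin{theorem}\label{thm:multi}
Let $\ba$ be a metric on $q$ terminals and let $\beta=\beta(\ba)$.
\begin{enumerate}
\item[(a)] We have $\beta\le q^q\Delta^{\lfloor q/2\rfloor}$. Given a tree decomposition of width $k$, MLBMC can be solved in time $\beta^{k+1}(kq)^{O(1)}n+q^{O(q)}\Delta^{\lfloor q/2\rfloor}$.
\item[(b)] Fix $\ba$ with all demands at least $5$, and fix $\eps\in(0,1)$. Unless pw-SETH fails, MLBMC with demands $\ba$ cannot be solved in time $(\beta-\eps)^kn^{O(1)}$, even if a path decomposition of width $k$ is given.
\end{enumerate}
\end{theorem}

MLBC is the case $q=2$, $a_{12}=L+1$. Its labels are $(j,L+1-j)$ for $1\le j\le L$, so Theorem~\ref{thm:multi} contains parts (a) and (b) of Theorem~\ref{thm:tw}. The number $5$ cannot be lowered, since the case $L=3$ is polynomial.

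\paragraph{Related techniques}
The closest general result is due to Greilhuber et al.~\cite{GMOPRZ}. They determine the optimal base for finite-valued constraint languages in which every variable may be given an arbitrary list or unary cost. The analogue of Theorem~\ref{thm:tw}(b) for graphs with parallel edges can be deduced from their work, because parallel paths to $s$ and $t$ then simulate all unary costs. This fails in simple graphs, where the label $(1,L)$ never beats $(2,L-1)$ by more than one edge. With more terminals, arbitrary lists are not provided either. Section~\ref{s:fixed} overcomes these two obstacles.

The set $\Lambda$ is an integer variant of the tight span of Isbell~\cite{Isbell} and Dress~\cite{Dress}, a known tool in multiflow duality (see Hirai~\cite{Hirai}). Lemmas~\ref{l:retract} and~\ref{l:labels} adapt its standard properties. The encoding by blocks in Section~\ref{s:reduction} follows Lokshtanov, Marx and Saurabh~\cite{LMS}. Splitting a formula into a few large groups of variables, as in Section~\ref{s:large}, is a device of P\u{a}tra\c{s}cu and Williams~\cite{PW}.

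\section{Preliminaries}

We write $[q]=\{1,\dots,q\}$, compare vectors coordinatewise, and denote the maximum norm by $\|\cdot\|$.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree. Each edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one. In a \emph{path decomposition} the tree is a path. We assume that the given decompositions have $O(n)$ nodes.

A graph of tree-depth $d$ has no path on $2^d$ vertices, as one sees by deleting the roots and using induction. Conversely, a path on fewer than $2^d$ vertices has tree-depth at most $d$: take a middle vertex as the root and recurse.

\paragraph{Networks}
A \emph{network} is a loopless multigraph that contains the terminals and whose edges, called \emph{links}, have positive integer lengths. Its \emph{subdivision} is obtained by replacing each link of length $\ell$ by a path with $\ell$ edges. The subdivision is simple if there are no parallel links of length one. We regard a graph as a network with all lengths equal to one.

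\subsection{Preliminaries on lower bounds}\label{s:hyp}

We use two hypotheses, each asserted for every $\eps\in(0,1)$.
\begin{description}
\item[CNF-SETH.] Satisfiability of CNF formulas with $N$ variables and $\mu$ clauses of arbitrary width cannot be decided in time $(2-\eps)^N(N+\mu)^{O(1)}$.
\item[pw-SETH~\cite{Lampis}.] Satisfiability of a 3-CNF formula $\Phi$, given with a path decomposition of width $p$ of its primal graph, cannot be decided in time $(2-\eps)^p|\Phi|^{O(1)}$.
\end{description}
The unbounded clause width matters. Recent preprints report refutations of the Exponential Time Hypothesis, and hence of SETH for bounded clause width, while CNF-SETH remains open (see~\cite{GMOPRZ,MIT}). None of our arguments uses the bounded-width hypotheses.

\begin{proposition}[Lampis~\cite{Lampis}]\label{p:lampis}
CNF-SETH implies pw-SETH. Under pw-SETH, for every integer $C\ge3$ and every real $1\le C'<C$, no algorithm decides $C$-colorability of a graph, given with a path decomposition of width $p$, in time $(C')^pn^{O(1)}$.
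\end{proposition}

\section{Labels for Length Bounded Multi-cuts}\label{s:labels}

In this section we turn MLBMC into a labelling problem. Throughout, $\ba$ is a metric and $e_i=\max_ja_{ij}$. The coordinate $x_i$ of a label should be thought of as a lower bound on the distance from $s_i$.

\begin{lemma}[Retraction]\label{l:retract}
There is a map $\pi\colon P\to\Lambda$ with $\pi(x)\le x$ and $\|\pi(x)-\pi(y)\|\le\|x-y\|$ for all $x,y\in P$. In particular, $\pi$ fixes every label.
\end{lemma}

\begin{proof}
Let $\pi_i$ replace the coordinate $x_i$ by $\max\{1,\max_{j\ne i}(a_{ij}-x_j)\}$. This maps $P$ to $P$ and increases neither coordinates nor distances. Put $\pi=\pi_q\circ\dots\circ\pi_1$. After $\pi_i$ is applied, the $i$-th coordinate cannot be lowered within $P$, and this stays true when other coordinates decrease. Since $P$ is closed upwards, $\pi(x)$ is minimal.
\end{proof}

\begin{lemma}\label{l:labels}
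Let $x,z\in\Lambda$ and $i\in[q]$.
\begin{enumerate}
\item[(a)] If $x_i\ge2$, then $x_i+x_m=a_{im}$ for some $m\ne i$, called a \emph{partner} of $i$. Hence $x_i\le\max\{1,e_i-1\}$.
\item[(b)] $x_i\le x_j+a_{ij}$ for every $j$.
\item[(c)] If $\|x-z\|\le\ell+\ell'$ for integers $\ell,\ell'\ge0$, then some label $y$ satisfies
\[\|y-x\|\le\ell,\qquad \|y-z\|\le\ell',\qquad y_i\le\max\{1,\,x_i-\ell,\,z_i-\ell'\}.\]
In particular, for every integer $\ell\ge0$ some label $y$ satisfies $\|y-x\|\le\ell$ and $y_i\le\max\{1,x_i-\ell\}$.
\item[(d)] $|\Lambda|\le q^q\Delta^{\lfloor q/2\rfloor}$, and $\Lambda$ can be listed in time $q^{O(q)}\Delta^{\lfloor q/2\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $x_i$ could be lowered.

(b) This is clear if $x_i=1$. Otherwise a partner $m$ gives $x_i=a_{im}-x_m\le a_{ij}+a_{jm}-x_m\le a_{ij}+x_j$.

(c) Put $y'_i=\max\{1,x_i-\ell,z_i-\ell'\}$, and $y'_j=\min\{x_j+\ell,z_j+\ell'\}$ for $j\ne i$. The assumption gives $\|y'-x\|\le\ell$ and $\|y'-z\|\le\ell'$. Let $j\ne i$ and suppose that $y'_j=x_j+\ell$, the other case being symmetric. For every $m$ we get $y'_j+y'_m\ge(x_j+\ell)+(x_m-\ell)\ge a_{jm}$. Thus $y'\in P$, and $y=\pi(y')$ is as required. For the last assertion take $z=x$ and $\ell'=\ell$.

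(d) Given a label $x$, join $i$ and $j$ whenever $x_i+x_j=a_{ij}$, and choose a rooted spanning tree in each component of this graph on $[q]$. By (a), isolated indices have $x_i=1$. So $x$ is determined by the forest and by its values at the roots of at most $\lfloor q/2\rfloor$ nontrivial trees. There are at most $q^q$ rooted forests, and all values lie in $[\Delta]$. To list $\Lambda$, generate these candidates and test each of them.
\end{proof}

\paragraph{Examples}
Suppose that all demands equal $L+1$. A label with a coordinate $r\le L/2$ has all its other coordinates equal to $L+1-r$. For odd $L$ there is one further label, the constant vector $(L+1)/2$. Thus $\beta=q\lfloor L/2\rfloor+(L\bmod2)$.

The exponent $\lfloor q/2\rfloor$ is attained when $a_{2i-1,2i}=2D$ for $i\le q/2$ and all other demands equal $D$. Any integers $u_i$ with $|u_i|\le D/2$ give a label with $x_{2i-1}=D+u_i$ and $x_{2i}=D-u_i$; for odd $q$, take $x_q$ as small as possible. Hence $\beta\ge(\Delta/2)^{\lfloor q/2\rfloor}$.

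\begin{definition}[Labelling]
A \emph{labelling} of a network assigns a label $\varphi(v)$ to each non-terminal vertex $v$. A link of length $\ell$ is \emph{violated} if it joins
\begin{enumerate}
\item two non-terminals $u,v$ with $\|\varphi(u)-\varphi(v)\|>\ell$, or
\item a terminal $s_i$ and a non-terminal $v$ with $\varphi(v)_i>\ell$, or
\item two terminals $s_i,s_j$ with $a_{ij}>\ell$.
\end{enumerate}
The \emph{cost} of the labelling is the number of violated links.
\end{definition}

\begin{lemma}\label{l:equiv}
Under any labelling of a network $H$, every $s_i$--$s_j$ path of length less than $a_{ij}$ contains a violated link. The minimum cost of a labelling equals the minimum size of an $\ba$-bounded multi-cut in the subdivision of $H$.
\end{lemma}

\begin{proof}
Consider an $s_i$--$s_j$ path with no violated link, and assume first that it has no inner terminal. If it is a single link, its length is at least $a_{ij}$. Otherwise an inner vertex $v$ splits it into parts of lengths at least $\varphi(v)_i$ and $\varphi(v)_j$, whose sum is at least $a_{ij}$. Paths with inner terminals are handled by the triangle inequality. This proves the first claim. It follows that deleting one edge from each violated link gives a multi-cut.

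Conversely, given a multi-cut, let $H'$ be obtained from $H$ by deleting the links it meets. For a non-terminal $v$, the vector with coordinates $\min\{\Delta,\dist_{H'}(s_i,v)\}$ belongs to $P$. Let $\varphi(v)$ be its image under $\pi$. By Lemma~\ref{l:retract} and the feasibility of the multi-cut, no link of $H'$ is violated.
\end{proof}

\section{Algorithms}

\subsection{Tree-width}

Once the labels are known, the usual dynamic program suffices.

\begin{proof}[Proof of Theorems~\ref{thm:multi}(a) and~\ref{thm:tw}(a)]
List $\Lambda$ by Lemma~\ref{l:labels}(d). Root the decomposition and assign each edge to one node whose bag contains it. For a node $X$ and a labelling $\varphi$ of the non-terminals in its bag, let $Tab_X[\varphi]$ be the least number of violated edges assigned to the subtree of $X$, over all extensions of $\varphi$.

This value is the number of violated edges assigned to $X$ plus, for each child $Y$, the minimum of $Tab_Y[\psi]$ over all $\psi$ that agree with $\varphi$ on the common vertices. One pass through $Tab_Y$ computes all these minima. There are $O(n)$ tables with at most $\beta^{k+1}$ entries each, and at most $kn$ edges. Backtracking gives an optimal labelling, and its violated edges form a minimum multi-cut by Lemma~\ref{l:equiv}.
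\end{proof}

\subsection{Tree-depth}

A vertex near the root has few ancestors. A vertex near the leaves has only short paths below it, so large differences between the labels of its ancestors are irrelevant. Balancing the two effects gives the exponent $d^2/4$.

For an integer function on vertices, call an edge \emph{stretched} if the values at its ends differ by more than one. If $\varphi(s)=0$ and $\varphi(t)=L+1$, the stretched edges form an $L$-cut. By Lemma~\ref{l:equiv}, some minimum $L$-cut arises in this way, from the first coordinates of an optimal labelling.

Remove $s$ and $t$ from the elimination forest, keeping the ancestor relation on the other vertices. Let $v$ be a vertex at depth $j$, where roots have depth $1$. Let $A_v$ consist of $s$, $t$ and the proper ancestors of $v$, so that $|A_v|=j+1$. Let $D_v$ consist of $v$ and its descendants, and let $E_v$ be the set of edges with an end in $D_v$. For $\varphi\colon A_v\to\Z$, define $Tab_v[\varphi]$ as the least number of stretched edges of $E_v$ over all extensions of $\varphi$ to $D_v$. Put $R_j=2^{d-j+1}+1$.

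\begin{lemma}\label{l:truncate}
The value $Tab_v[\varphi]$ depends only on the numbers
\[\min\{R_j,\,|\varphi(u)-\varphi(w)|\},\qquad u,w\in A_v.\]
It is attained by an extension with values between $\min\varphi$ and $\max\varphi$.
\end{lemma}

\begin{proof}
Fix $F\subseteq E_v$. We claim that $\varphi$ has an extension that stretches no edge of $E_v\setminus F$ if and only if the following holds: every path in $E_v\setminus F$ with ends $u,w\in A_v$ and inner vertices in $D_v$ has length at least $|\varphi(u)-\varphi(w)|$.

Necessity is clear. Assume the condition, and let $\dist$ be the distance in the graph $(A_v\cup D_v,E_v\setminus F)$. Splitting paths at vertices of $A_v$ gives $\dist(u,w)\ge|\varphi(u)-\varphi(w)|$ for all $u,w\in A_v$. Hence McShane's formula~\cite{McShane}
\[y\mapsto\min\Bigl\{\max\varphi,\ \min_{u\in A_v}\bigl(\varphi(u)+\dist(u,y)\bigr)\Bigr\}\]
defines a suitable extension, with values in the stated range.

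So $Tab_v[\varphi]$ is the least size of a set $F$ satisfying the condition. The graph $G[D_v]$ has tree-depth at most $d-j+1$, so all paths in the condition are shorter than $R_j$. Truncating the differences at $R_j$ therefore does not change the condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}(a)]
Given $\varphi\colon A_v\to\Z$, sort its values. Shrink to $R_j$ every gap between consecutive values that exceeds $R_j$, and shift the smallest value to $0$. By Lemma~\ref{l:truncate}, this preserves $Tab_v[\varphi]$. It is therefore enough to store $Tab_v$ for functions with values in $\{0,\dots,jR_j\}$. Their number is
\[(jR_j+1)^{j+1}\le\bigl(j\,2^{d-j+2}\bigr)^{j+1}\le d^{\,d+1}\,2^{(d+3)^2/4}.\]
We fill the tables from the leaves upwards by
\[Tab_v[\varphi]=\min_{\xi}\Bigl(\bigl|\{u\in A_v: uv\in E,\ |\varphi(u)-\xi|>1\}\bigr|+\sum_{w}Tab_w[\varphi_\xi]\Bigr).\]
Here $\xi$ ranges over $\{0,\dots,jR_j\}$, the vertex $w$ ranges over the children of $v$, and $\varphi_\xi$ extends $\varphi$ by $v\mapsto\xi$. Before each lookup, $\varphi_\xi$ is compressed as above using $R_{j+1}$. There are $2^{O(d)}$ choices of $\xi$, which gives the claimed time.

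The optimum is the sum of $Tab_v[s\mapsto0,\,t\mapsto L+1]$ over all roots $v$, plus one if $st\in E$. To find a cut, process the forest from the top and give each $v$ a minimizing value for the actual, uncompressed $\varphi$. Values $\xi$ at distance at least $R_j$ from all of $\varphi(A_v)$ are equivalent by Lemma~\ref{l:truncate}. So it suffices to try the $2^{O(d)}$ integers within distance $R_j$ of $\varphi(A_v)$.
\end{proof}

\section{Hardness for fixed length bounds}\label{s:fixed}

In this section we prove Theorem~\ref{thm:multi}(b). We first simulate Boolean logic. We then let a Boolean variable turn a condition $x_i\le r$ on or off, in such a way that $x$ is entirely free when the condition is off. Finally we reduce from graph coloring.

\paragraph{Notation}
Let $\ba$ be a metric with all demands at least $5$. Number the terminals so that $a_{12}=\Delta$, and put $L=\Delta-1\ge4$. By Lemma~\ref{l:labels}(a), all coordinates of labels lie in $[L]$. We use the same letter for a vertex and its label.

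For $j\in[L]$ let $p^j=\pi(j,\Delta-j,\Delta,\dots,\Delta)$. The first two coordinates cannot be lowered, so $p^j_1=j$ and $p^j_2=\Delta-j$. Also $\|p^j-p^{j+1}\|\le1$. For any label $z$, put $\bit(z)=1$ if $z_1\le L-2$, and $\bit(z)=0$ otherwise. The \emph{standard labels} of the bits $1$ and $0$ are $p^{L-2}$ and $p^{L-1}$, respectively.

\begin{observation}\label{o:bit}
A link $s_1z$ of length $L-2$ is violated if and only if $\bit(z)=0$. A link $s_2z$ of length $2$ is violated if $\bit(z)=1$, and it is not violated if $z$ is the standard label of $0$.
\end{observation}

\subsection{Basic gadget}

A \emph{gadget} is a network with distinguished non-terminal vertices called \emph{ports}. Its other non-terminals are \emph{inner}. We require that every link of length one has an inner end and that no two such links are parallel. Each port is either a \emph{Boolean port}, whose value is the bit of its label, or a \emph{label port}, whose value is its label.

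\begin{definition}
A gadget \emph{realizes} a relation $R$ on the values of its ports at \emph{price} $\kappa$ if
\begin{enumerate}
\item every labelling costs at least $\kappa$;
\item in every labelling of cost $\kappa$, the values of the ports form a tuple of $R$;
\item every tuple of $R$ occurs in a labelling of cost $\kappa$ in which all Boolean ports have standard labels.
\end{enumerate}
\end{definition}

As usual for valued constraints, realizable relations are closed under conjunction and existential quantification. For a conjunction we glue the gadgets along the terminals and along the ports that represent the same variable, and add the prices. The ports of a single gadget are always kept distinct, and Boolean ports are glued only to Boolean ports. The standard labels in condition 3 ensure that the labellings fit together. For a quantification we make a port inner.

We will also use \emph{doubling}: two copies of a gadget on the same ports cost at least $2\kappa+2$ whenever the values of the ports are not in $R$.

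\begin{lemma}[Boolean relations]\label{l:bool}
Every nonempty $R\subseteq\{0,1\}^m$ is realizable.
\end{lemma}

\begin{proof}
Let $z^1,\dots,z^m$ be the ports. For each $w\in R$ we add a part with two new inner vertices $y,y'$ and the following links:
\begin{itemize}
\item two links $s_1y$, of lengths $L-3$ and $L-2$;
\item two links $y's_2$, of lengths $1$ and $2$;
\item a link $yy'$ of length $1$;
\item for each $j$, a link of length $1$ from $z^j$ to $y$ if $w_j=1$, and to $y'$ if $w_j=0$.
\end{itemize}
The part contains two $s_1$--$s_2$ paths of length $L$ that share only the link $yy'$. So it costs at least $1$, and if it costs exactly $1$, the violated link is $yy'$. In that case $y_1\le L-3$ and $y'_2=1$, whence $y'_1\ge L$. The links to the ports then force $\bit(z^j)=w_j$ for all $j$. Consequently at most one part costs $1$. The total is at least $2|R|-1$, with equality only if the bits form a tuple of $R$.

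Conversely, give the ports the standard labels of some $w\in R$. In the part of $w$ put $(y,y')=(p^{L-3},p^L)$, at cost $1$. In every other part put $(y,y')=(p^{L-2},p^{L-1})$, at cost $2$.
\end{proof}

\subsection{Switches}

\begin{definition}
The \emph{switch} $\Sw(i,r)$ is the relation
\[\{(b,x)\in\{0,1\}\times\Lambda:\ b=0\text{ or }x_i\le r\}.\]
\end{definition}

We start at the terminal $s_1$, where we can exploit that $a_{12}$ is the largest demand.

\begin{lemma}\label{l:base}
$\Sw(1,r)$ is realizable for every $r\ge3$.
\end{lemma}

\begin{proof}
Take a Boolean port $z$, a label port $x$ and an inner vertex $y$. Add links $s_1y$, $yz$, $zs_2$ and $yx$ of lengths $1$, $L-3$, $2$ and $r-1$, respectively. The first three form a path of length $L$, so the cost is at least $1$. If it equals $1$ and $\bit(z)=1$, then only $zs_2$ is violated, and hence $x_1\le r$.

Conversely, let $(b,x)\in\Sw(1,r)$ and let $z$ be the standard label of $b$. We have $\|x-z\|\le L-1\le(r-1)+(L-3)$. So Lemma~\ref{l:labels}(c) gives a label $y$ that violates neither $yx$ nor $yz$ and has $y_1\le\max\{1,x_1-r+1,z_1-L+3\}$. If $b=1$, then $y_1=1$ and only $zs_2$ is violated. If $b=0$, only $s_1y$ is violated.
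\end{proof}

For other terminals this gadget may restrict $x$ even when the switch is off. We therefore control $y$ by switches that are already available, choosing one that suits the position of $x$.

\begin{definition}
A \emph{blocker for $i$} is a realizable relation $B\subseteq\{0,1\}\times\Lambda$ such that $(1,y)\in B$ and $(0,y)\notin B$ for every label $y$ with $y_i=1$. It \emph{$r$-covers} a label $x$ if $\|x-y\|\le r-1$ for some $y$ with $(0,y)\in B$.
\end{definition}

\begin{lemma}\label{l:step}
Let $B$ be a blocker for $i$ and let $r\ge2$. Then the relation
\[R=\{(1,x):x_i\le r\}\cup\{(0,x):B\text{ $r$-covers }x\}\]
is realizable. If $B$ $r$-covers every label $x$ with $x_i>r$, then $\Sw(i,r)$ is realizable.
\end{lemma}

\begin{proof}
Let $\kappa$ be the price of a gadget for $B$, and put two copies of it on $(z,y)$. Add a label port $x$ and links $s_iy$, $yx$, $s_2z$ of lengths $1$, $r-1$, $2$. Make $y$ inner.

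If $(\bit(z),y)\notin B$, the cost is at least $2\kappa+2$. Otherwise $s_iy$ is violated when $\bit(z)=0$, and $s_2z$ is violated when $\bit(z)=1$. So the cost is at least $2\kappa+1$. In case of equality the other two new links are not violated. Then $x$ is $r$-covered if $\bit(z)=0$, and $x_i\le r$ if $\bit(z)=1$.

Conversely, for $(0,x)\in R$ take the label $y$ that witnesses the covering. For $(1,x)\in R$ take $y$ with $y_i=1$ and $\|x-y\|\le r-1$, using Lemma~\ref{l:labels}(c). With the standard label at $z$, both choices extend to labellings of cost $2\kappa+1$.

Under the last assumption, $(b,x)\in\Sw(i,r)$ if and only if $(b',x)\in R$ for some bit $b'\ge b$. This is realizable by Lemma~\ref{l:bool}.
\end{proof}

\begin{lemma}\label{l:blocker}
Let $M\subseteq[q]\setminus\{i\}$, and suppose that $\Sw(m,a_{im}-2)$ is realizable for all $m\in M$. Then there is a blocker for $i$ which, for each $r\ge2$, $r$-covers every label $x$ such that $x_m\le a_{im}+r-3$ for some $m\in M$.
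\end{lemma}

\begin{proof}
Let $(b,y)\in B$ if $b=1$ or $y_m\le a_{im}-2$ for some $m\in M$. We realize $B$ by the given switches on $(b_m,y)$, with new bits $b_m$, and by the clause $b\vee\bigvee_mb_m$. Since $y_m\le a_{im}-2$ implies $y_i\ge2$, this is a blocker. The covering property follows from Lemma~\ref{l:labels}(c) with $\ell=r-1$.
\end{proof}

\begin{proposition}\label{p:switch}
$\Sw(i,r)$ is realizable for all $i\in[q]$ and $r\ge2$.
\end{proposition}

\begin{proof}
Call $i$ \emph{good} if $\Sw(i,r)$ is realizable for all $r\ge3$. By Lemma~\ref{l:base}, the index $1$ is good. All demands are at least $5$, so Lemma~\ref{l:blocker} applies to any set of good indices other than $i$. Suppose that some index is not good, and choose such an $i$ with the largest $e_i$.

\emph{Case 1: $a_{il}=e_i$ for some good $l$.} We claim that every label $x$ satisfies $x_m\le a_{im}$ for some good $m$. If $x_l\le a_{il}$, take $m=l$. Otherwise let $m$ be a partner of $l$. Then $e_m\ge a_{lm}>x_l>e_i$, so $m$ is good. Moreover
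\[x_m=a_{lm}-x_l<a_{lm}-a_{il}\le a_{im}.\]
This proves the claim. By Lemmas~\ref{l:blocker} and~\ref{l:step}, $i$ is good, a contradiction.

\emph{Case 2: no $l$ with $a_{il}=e_i$ is good.} Fix such an $l$. Then $l\ne1$ and $a_{i1}\le e_i-1$, and the choice of $i$ gives $e_l\le e_i$. Apply Lemma~\ref{l:blocker} to the index $l$ and $M=\{1\}$, and then Lemma~\ref{l:step} with radius $e_i-2$. We obtain a realizable relation $R$ such that
\begin{align*}
(1,y)\in R&\iff y_l\le e_i-2,\\
(0,y)\in R&\;\Longleftarrow\; y_1\le a_{l1}+e_i-5.
\end{align*}
Let $B=\{(b,y):(1-b,y)\in R\}$, which is realizable by Lemma~\ref{l:bool}. Suppose that $y_i=1$. Then $y_l\ge e_i-1$, so $(0,y)\notin B$. Lemma~\ref{l:labels}(b) gives $y_1\le1+a_{i1}\le e_i\le a_{l1}+e_i-5$, so $(1,y)\in B$. Thus $B$ is a blocker for $i$.

Every label $x$ has $x_l\le e_l-1\le e_i-1$. By Lemma~\ref{l:labels}(c) it is within distance $1$ of a label $y$ with $y_l\le e_i-2$. So $B$ $r$-covers all labels for every $r\ge2$. By Lemma~\ref{l:step}, $i$ is good, again a contradiction.

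Hence all indices are good, and it remains to treat $r=2$. If $x_i>2$, a partner $m$ of $i$ satisfies $x_m\le a_{im}-3$. So Lemma~\ref{l:blocker} with $M=[q]\setminus\{i\}$ and Lemma~\ref{l:step} give $\Sw(i,2)$.
\end{proof}

\begin{observation}\label{o:size}
For $q=2$ and $3\le r\le L$, both switches $\Sw(i,r)$ have gadgets with $O(1)$ links, each of length at most $L$. The same holds for Boolean relations of arity at most three. The constant does not depend on $L$ or $r$.
\end{observation}

\begin{proof}
For $\Sw(1,r)$ and Boolean relations this is immediate from Lemmas~\ref{l:base} and~\ref{l:bool}. The switch $\Sw(2,r)$ is obtained from $\Sw(1,L-1)$ by one use of Lemmas~\ref{l:blocker} and~\ref{l:step}, as in Case 1.
\end{proof}

\subsection{Reduction}\label{s:reduction}

We have no switches of radius one, and we replace them by counting. Call a label \emph{extreme} if one of its coordinates equals $1$. That coordinate is then unique. For labels $x$ and $w$, write $x\sqsubseteq w$ if $x_i\le\max\{2,w_i\}$ for all $i$. We extend this notation to words over $\Lambda$ letter by letter.

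\begin{observation}\label{o:extreme}
If labels $x\ne w$ satisfy $x\sqsubseteq w$, then $w$ is extreme and $x$ is not.
\end{observation}

\begin{proof}
Since $w$ is minimal, $x_i>w_i$ for some $i$. Then $w_i=1$ and $x_i=2$. Hence $x_j\ge a_{ij}-2\ge3$ for all $j\ne i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:multi}(b) and~\ref{thm:tw}(b)]
The labels $p^1,\dots,p^L$ show that $\beta\ge4$. Choose $g$ such that $\beta^g/(g+1)>(\beta-\eps)^g$. For some $\gamma\in\{0,\dots,g\}$, the set $W\subseteq\Lambda^g$ of words with exactly $\gamma$ extreme letters satisfies $|W|>(\beta-\eps)^g>3$. We reduce from coloring with the colors $W$.

Let $Q$ be the set of pairs $(\mathbf x,\mathbf x')\in\Lambda^g\times\Lambda^g$ such that $\mathbf x\sqsubseteq\mathbf w$ and $\mathbf x'\sqsubseteq\mathbf w'$ for some distinct $\mathbf w,\mathbf w'\in W$. To realize $Q$, take a bit for each such pair $(\mathbf w,\mathbf w')$ and require that at least one bit is $1$. Each bit turns on the corresponding inequalities by Proposition~\ref{p:switch}. Let $\kappa$ be the price of this fixed gadget.

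Let $J$ be a graph, without loss of generality with no isolated vertices. We build a network $H$ as follows.
\begin{enumerate}
\item For each vertex of $J$, create a \emph{block} of $g$ vertices. Join each of them to each terminal by a link of length one.
\item For each edge of $J$, put $2g+1$ copies of the gadget for $Q$ on its two blocks.
\end{enumerate}
The subdivision $G$ of $H$ is simple. In a block with $\gamma'$ extreme labels, exactly $gq-\gamma'$ links from step 1 are violated. Put
\[K=(2g+1)\kappa\,|E(J)|+(gq-\gamma)\,|V(J)|.\]
A proper coloring of $J$ by words of $W$ gives a labelling of cost $K$.

Conversely, take a labelling of cost at most $K$. Say that an edge of $J$ \emph{fails} if the labels of its blocks are not in $Q$, and let $f$ edges fail. The gadgets cost at least $(2g+1)(\kappa|E(J)|+f)$. By Observation~\ref{o:extreme}, a block incident with no failing edge has at most $\gamma$ extreme labels. There are at most $2f$ other blocks, each with at most $g$ extreme labels. So the total cost is at least $K+(2g+1)f-2gf=K+f$.

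It follows that $f=0$ and that every block has exactly $\gamma$ extreme labels. For such a block $\mathbf x$, Observation~\ref{o:extreme} shows that $\mathbf x\sqsubseteq\mathbf w\in W$ implies $\mathbf x=\mathbf w$. Thus the blocks carry words of $W$, and adjacent blocks carry distinct words. By Lemma~\ref{l:equiv}, $J$ is $|W|$-colorable if and only if $G$ has an $\ba$-bounded multi-cut of size at most $K$.

Now take a path decomposition of $J$ of width $p$. Replace the vertices by their blocks and add the terminals to all bags. For each gadget, insert a copy of a bag containing both of its blocks, and add the vertices of the subdivided gadget to that copy. This is a path decomposition of $G$ of width $gp+O(1)$. An algorithm with running time $(\beta-\eps)^kn^{O(1)}$ would therefore decide $|W|$-colorability in time $((\beta-\eps)^g)^p|V(J)|^{O(1)}$, contrary to Proposition~\ref{p:lampis}.
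\end{proof}

\begin{corollary}\label{cor:nonmetric}
Fix demands $\ba$, not necessarily a metric. Let $\beta^*$ be the maximum of $\beta(\bb)$ over the coordinatewise minimal integer metrics $\bb\ge\ba$. Given a tree decomposition of width $k$, a minimum $\ba$-bounded multi-cut can be found in time $O((\beta^*)^kk^{O(1)}n)$. If all demands are at least $5$, the base $\beta^*$ is optimal under pw-SETH.
\end{corollary}

\begin{proof}
Truncation at $\Delta$ preserves the triangle inequality. Hence the minimal metrics $\bb$ have entries at most $\Delta$, and a set of edges is $\ba$-bounded if and only if it is $\bb$-bounded for one of them. We run the algorithm for each $\bb$.

For the lower bound, take $G$ and $K$ from the reduction for a maximizing $\bb$. Add $K+1$ internally disjoint paths of length $b_{ij}$ between every two terminals $s_i,s_j$. The width grows by at most two. A $\bb$-bounded multi-cut of $G$ remains $\bb$-bounded, by the triangle inequality. Conversely, an $\ba$-bounded multi-cut of size at most $K$ in the new graph leaves a metric on $S$ that lies between $\ba$ and $\bb$. By minimality, this metric is $\bb$.
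\end{proof}

\section{Hardness for large length bounds}\label{s:large}

We return to two terminals $s=s_1$ and $t=s_2$ and let $L$ grow. Every label now satisfies $x_1+x_2=L+1$. To obtain the right constants, we must read about $\log_2L$ bits from a single vertex with a gadget whose subdivision has size nearly linear in $L$.

\subsection{Decoding a label}

Let $h\ge1$ and $L=2^h+4h+2$. For $0\le j<h$ put $U_j=2^j+2j+1$. For $i\in\{1,2\}$, let $T^i_j$ be the set of triples $(b,u,v)\in\{0,1\}\times\Lambda^2$ such that
\[u_i\le U_j,\qquad\|u-v\|\le2+b\,2^j,\qquad b=1\Rightarrow v_i\ge U_j+3.\]
Like the buttes of~\cite{DK}, the gadget for this relation puts short and long connections in parallel. Here, however, the extra length $2^j$ is obtained at constant cost.

\begin{lemma}\label{l:T}
$T^i_j$ is realized by a gadget with $O(1)$ links, each of length at most $L$.
\end{lemma}

\begin{proof}
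Define $R$ like $T^i_j$, but with $2+2^j$ in place of $2+b\,2^j$. Each of its first two conditions is realized at price $0$ by a single link of length at least $2$. The third is the switch $\Sw(3-i,L-2-U_j)$, whose radius is at least $2^{h-1}+2h+1>3$. By Observation~\ref{o:size}, $R$ has a gadget with $O(1)$ links. Let $\kappa$ be its price.

Put two copies of this gadget on $(z,u,v)$. Add a link $uv$ of length $2$ and a link $s_1z$ of length $L-2$. Outside $R$ the cost is at least $2\kappa+2$. Within $R$, if $\bit(z)=1$, then $v_i-u_i\ge3$, so the new link $uv$ is violated and $s_1z$ is not. If $\bit(z)=0$, then $s_1z$ is violated, and the new link $uv$ is violated exactly when $\|u-v\|>2$. Hence the gadget realizes $T^i_j$ at price $2\kappa+1$.
\end{proof}

A \emph{decoder} for a label variable $x$ has bits $b_0,\dots,b_{h-1}$ and label variables $u^0,\dots,u^{h-1}$ and $v^0,\dots,v^{h-1}$. Writing $u^h=v^h=x$, its constraints are
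\[(b_j,u^j,u^{j+1})\in T^1_j\quad\text{and}\quad(1-b_j,v^j,v^{j+1})\in T^2_j\qquad(0\le j<h).\]

\begin{lemma}\label{l:decoder}
Given $x$ and the bits, the constraints of the decoder can be satisfied if and only if $x_1=2h+2+\sum_jb_j2^j$.
\end{lemma}

\begin{proof}
Since $U_0=2$, the constraints imply
\[x_1\le2h+2+\sum_jb_j2^j,\qquad x_2\le2h+2+\sum_j(1-b_j)2^j.\]
The right-hand sides sum to $2^h+4h+3=L+1=x_1+x_2$, so both inequalities are equalities. Conversely, all constraints hold for the labels given by $u^j_1=2j+2+\sum_{m<j}b_m2^m$ and $v^j_2=2j+2+\sum_{m<j}(1-b_m)2^m$.
\end{proof}

\subsection{Reduction}

\begin{proposition}\label{p:sat}
Let $\Phi$ be a CNF formula with $N=gh$ variables and $\mu\ge1$ clauses. In time $2^h(N\mu)^{O(1)}$ one can construct a simple graph $G$ on $O(\mu N2^h)$ vertices, vertices $s,t$ and an integer $K$ such that $\Phi$ is satisfiable if and only if $G$ has an $L$-cut of size at most $K$, where $L=2^h+4h+2$. The construction also gives
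\begin{enumerate}
\item a path decomposition of width at most $g+c_1$, for an absolute constant $c_1$;
\item an elimination forest of depth at most $g+h+O(\log(2N))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Split the variables into $g$ consecutive groups of size $h$, and introduce a label variable $x^m$ for the $m$-th group. Each clause receives its own decoders for $x^1,\dots,x^g$. List their bits in order as $b_1,\dots,b_N$, so that $b_\nu$ represents the $\nu$-th variable. The clause also receives its own bits $\sigma_0,\dots,\sigma_N$. We require $\sigma_0=0$, $\sigma_N=1$ and, for each $\nu\in[N]$,
\[\sigma_\nu=1\ \Rightarrow\ \sigma_{\nu-1}=1\text{ or the value $b_\nu$ of variable $\nu$ satisfies the clause.}\]
By Lemma~\ref{l:decoder}, all clauses read the same truth assignment from $x^1,\dots,x^g$, and every assignment can be encoded. So the system of constraints is satisfiable if and only if $\Phi$ is.

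Replace each constraint by its gadget from Lemma~\ref{l:bool} or~\ref{l:T}, using an extra bit for each negation $1-b_j$. Let $H$ be the resulting network, $K$ the sum of the prices, and $G$ the subdivision of $H$. Then $H$ has a labelling of cost at most $K$ exactly when the system is satisfiable, and Lemma~\ref{l:equiv} gives correctness. There are $O(\mu N)$ links, each of length at most $L=O(2^h)$. This gives the bounds on size and time.

Put $Z=\{s,t,x^1,\dots,x^g\}$. Outside $Z$, different clauses have disjoint vertex sets with no links between them. Fix a clause. Let $X_\nu$ be the set of vertices of $H-Z$ in the gadgets for the two decoder constraints and the implication that involve $b_\nu$. Add the gadgets for $\sigma_0=0$ and $\sigma_N=1$ to $X_1$ and $X_N$, respectively. Then $|X_\nu|\le c_0$ for an absolute constant $c_0$. Each vertex of the clause lies in one of these sets or in two consecutive ones, and each of its links lies within some $X_\nu\cup Z$.

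The bags $X_\nu\cup Z$, listed clause by clause, form a path decomposition of $H$. Each subdivided link can be traversed in copies of a bag containing its ends, with two additional vertices at a time. So $G$ has a path decomposition of width at most $g+c_0+3$.

For the elimination forest, put $Z$ on a path at the top. Below it, for each clause, put the vertices of a middle set $X_\nu$ on a path, and recurse on the remaining vertices on either side. This is an elimination forest of $H$ of depth at most $g+2+c_0(\log_2N+1)$. The inner vertices of a subdivided link form a path on fewer than $L$ vertices, which has tree-depth at most $h+O(1)$. Attach its elimination tree below the deeper end of the link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}(c)]
Let $c=c_1+1$ and $g=k-c_1\ge2$. Given a formula with $N$ variables, put $h=\lceil N/g\rceil$, add dummy variables, and apply Proposition~\ref{p:sat}. The width is at most $k$, and both $L$ and $n$ are $O(\mu N2^{N/g})$. Since $\alpha_1+\alpha_2\le g-1$, the assumed algorithm decides satisfiability in time $2^{(1-1/g)N}(N\mu)^{O(1)}$. This contradicts CNF-SETH.
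\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}(b)]
Add dummy variables and apply Proposition~\ref{p:sat} with $g=h=\lceil\sqrt N\rceil$. Then $d\le2\sqrt N+O(\log N)$ and $n\le\mu\,2^{O(\sqrt N)}$. The assumed algorithm decides satisfiability in time $2^{(1-4\eps)N+o(N)}\mu^{O(1)}$, which contradicts CNF-SETH.
\end{proof}

\section{Conclusions}

Under CNF-SETH, the optimal base for MLBC parameterized by tree-width is $L$ for every $L\ge4$, and the leading term of the optimal exponent for tree-depth is $d^2/4$. Three questions remain open. We have not determined the additive constant in Theorem~\ref{thm:tw}(c). For multi-cuts we do not classify the metrics that have a demand smaller than $5$; these include polynomial cases. Finally, our tree-depth algorithm needs exponential space, and we do not know whether its running time can be achieved in polynomial space.

\end{document}
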